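\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introlemma}{Lemma 2.2}
\newtheorem*{introtheorem}{Theorem 3.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Approach to Stability for Passive Scalar Transport by Sobolev Vector Fields\thanks{\textit{Date}: December 2026. \textit{MSC}: 35Q49, 35Q35, 76F25. \textit{Keywords}: Transport equation; stability; commutator estimates; heat flow.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the stability estimate of Huysmans and Said for transport by divergence-free vector fields with gradient in $L^p$, $p>1$. The original proof rests on multilinear singular integrals. Ours rests on the convexity of $z\mapsto z^\theta$ along the heat flow. It (i) uses no singular integral, square function, maximal function or interpolation theorem; (ii) treats all exponents by one argument, including bounded scalars and the borderline DiPerna--Lions case; and (iii) only requires the flow of a smooth vector field.
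\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of the main theorem of Huysmans and Said \cite{HS}, which bounds the low frequencies of a passive scalar carried by a Sobolev vector field. Their argument depends on the estimates of Seeger, Smart and Street \cite{SSS} for singular integrals of Christ--Journ\'e type. We replace that theory by a convexity computation (Lemma \ref{lem:convexity}) and recover the theorem in its full range.

We first state the theorem (Section \ref{sec:stability}). We then compare our proof with the existing ones (Section \ref{sec:earlier}) and describe its ideas and their sources (Section \ref{sec:ideas}).

\medskip

We consider weak solutions $\rho\in L^\infty_tL^q_x$ on $\R^d\times[0,T]$ of
\begin{equation}\label{eq:TE}
\begin{cases}
\partial_t\rho+\nabla\cdot(u\rho)=f,\\
\rho(\cdot,0)=\rho_0,
\end{cases}
\end{equation}
see \cite{DL,AC} for background. The field $u$ is divergence-free and integrable on bounded subsets of $\R^d\times[0,T]$, with $\nabla u\in L^1_tL^p_x$. The datum $\rho_0$ is in $L^q_x$, and $f$ is a tempered distribution supported in $\R^d\times[0,T]$. The exponents always satisfy
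\begin{equation}\label{eq:exponents}
\frac1r=\frac1p+\frac1q,\qquad 1<p,q\le\infty,\qquad 1\le r<\infty,
\end{equation}
and $r'$ is the conjugate of $r$. All convolutions are in the space variable.

The restriction $p>1$ already appears in the estimates of Crippa and De Lellis \cite{CDL}. Bou-Rabee and Cooperman \cite{BC} have recently shown that, on the torus, the corresponding exponential bound on mixing is false for $p=1$.

\medskip

Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ and $P_sg=G_s*g$. Smoothing \eqref{eq:TE} with $P_{2s}$ produces the commutator
\begin{equation}\label{eq:R}
R_s(u,\rho)=u\cdot\nabla P_{2s}\rho-\nabla\cdot P_{2s}(u\rho).
\end{equation}
The heart of the matter is that these commutators can be summed over all scales.

\begin{introlemma}
For smooth $u,\rho,\phi$ on $\R^d$ with $\nabla\cdot u=0$, under the growth conditions given in Section \ref{section2},
\[
\int_0^\infty\left|\int_{\R^d}\phi\,R_s(u,\rho)\,dx\right|\frac{ds}{s}\le C\,\|\nabla u\|_{L^p}\|\rho\|_{L^q}\|\phi\|_{L^{r'}}.
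\]
\end{introlemma}

\subsection{Stability of the Cauchy problem}\label{sec:stability}

Fix a real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $\{|\xi|\le1\}$ and vanishes on $\{|\xi|\ge2\}$, and put $\varphi_\delta(x)=\delta^{-d}\varphi(x/\delta)$. The following is the main theorem of \cite{HS}.

\begin{introtheorem}
There are constants $A=A(d,\varphi)$ and $C=C(d,p,q,\varphi)$ with the following property. If $\rho$ solves \eqref{eq:TE}, and $\delta,\delta_0,\kappa>0$ satisfy
\[
\delta_0\le\frac{\delta}{4}\exp\left(-\frac{C}{\kappa}\|\rho\|_{L^\infty_tL^q_x}\|\nabla u\|_{L^1_tL^p_x}\right),
\]
then
\[
\|\rho*\varphi_\delta\|_{L^\infty_tL^r_x}\le\kappa+A\|\rho_0*\varphi_{\delta_0}\|_{L^r_x}+A\|f*\varphi_{\delta_0}\|_{L^1_tL^r_x}.
\]
\end{introtheorem}

Huysmans and Said derive from this an exponential mixing bound, as well as logarithmic rates for vanishing diffusion and for approximation of the field. We follow their strategy of averaging a mollifier over the scales between $\delta_0$ and $\delta$. However, we mollify $u$ at the outset. Consequently we need no dual solution and no DiPerna--Lions theory.

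\subsection{Connection with earlier commutator estimates}\label{sec:earlier}

In \cite{HS}, as in the earlier work of L\'eger \cite{Leger}, the sum over scales is controlled by \cite{SSS}. Related logarithmic estimates were obtained with maximal functions in \cite{CDL,Seis} and with Littlewood--Paley theory in \cite{MS}.

The closest work to ours is by Bru\'e, Colombo, De Philippis and Johansson \cite[Theorem 1.1]{BCDJ}. They prove the estimate of Lemma \ref{lem:commutator} when $q<\infty$ and $r>1$, and need only the symmetric part of $\nabla u$. They combine the heat flow identity of Ambrosio and Trevisan \cite{AT} with Hilbert's inequality. The summation over scales is then supplied by the $L^q$ and $L^{r'}$ bounds for the Littlewood--Paley square function, quoted from Calder\'on--Zygmund theory. These bounds fail in $L^\infty$. That argument therefore omits two central cases of the theorem: bounded scalars ($q=\infty$) and the borderline $\frac1p+\frac1q=1$ ($r=1$).

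Our proof of Lemma \ref{lem:commutator} quotes no such result and has no separate endpoint case. Its tools are H\"older's inequality, the chain rule and integration by parts.

\subsection{Convexity along the heat flow}\label{sec:ideas}

There are two ideas. The first is to dominate $|\nabla u|$, $|\rho|$ and $|\phi|$ by powers of a \emph{single} function $h\in L^\theta$, with $\theta>1$. A bounded function is simply dominated by $h^0$. The quantity
\[
E(s)=\int_{\R^d}(P_sh)^\theta\,dx
\]
is bounded and decreasing, and its decrease controls the gradients of both $P_s\rho$ and $P_s\phi$.

The second is that $E$ also controls the interaction of two different scales $\sigma<s$. Where $P_\sigma h$ and $P_sh$ are comparable, the two scales decouple by the inequality $2XY\le X^2+Y^2$. Where they are not, strict convexity bounds the interaction by $E(\sigma)-E(s)$, and these differences telescope.

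Several ingredients are classical. Differentiating a power of a harmonic extension is the basis of Stein's proof of the square function inequality \cite[Chapter IV]{Stein}. The function used in Lemma \ref{lem:convexity} is a Bellman function, and terms of the same shape occur in the function of Nazarov and Treil \cite{NT}. The case $\alpha=0$ of that lemma is a Carleson embedding, in the spirit of Uchiyama's lemma. Kova\v{c} and \v{S}kreb \cite{KS} treat heat flow paraproducts with finite exponents by a Bellman function defined on six regions; the common majorant is what lets us use one formula. The splitting \eqref{eq:split} is of Constantin--E--Titi type \cite{CET}, and \eqref{eq:duhamel} is the standard covariance formula for the heat flow \cite{BGL,Johnson}. The convexity remainder in \eqref{eq:D} also underlies the Hardy--Stein identities \cite{BBL}. None of these results is assumed below.

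\subsection{Outline of the paper}

Section \ref{section2} contains the convexity estimate, Lemma \ref{lem:convexity}, and the commutator estimate, Lemma \ref{lem:commutator}. Section \ref{section3} deduces Theorem \ref{thm:main}.

\section{Estimates on the heat commutator}\label{section2}

In this section the functions do not depend on the time $t$. Spatial integrals are over $\R^d$, and $h^0=1$ by convention.

\begin{lemma}[Convexity estimate]\label{lem:convexity}
Let $\theta>1$ and $0\le\alpha<1$. Let $h\in L^\theta$ be nonnegative and not almost everywhere zero, and write $H_s=P_sh>0$. For a real function $g$ with $|g|\le h^\alpha$, set
\[
X_s=\frac{\sqrt s\,|\nabla P_sg|}{H_s^\alpha}.
\]
Then
\begin{equation}\label{eq:pointwise}
|P_sg|\le H_s^\alpha,\qquad X_s\le C(d,\alpha),
\end{equation}
and
\begin{equation}\label{eq:square}
\int_0^\infty\!\!\int H_s^\theta X_s^2\,dx\,\frac{ds}{s}\le\frac{5\theta}{\theta-1}\int h^\theta\,dx.
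\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality for the probability measure $G_s(y)\,dy$ gives $|P_sg|\le H_s^\alpha$. Since $\nabla G_s(y)=-yG_s(y)/2s$, it also gives
\[
\sqrt s\,|\nabla P_sg(x)|\le\int\frac{|y|}{2\sqrt s}\,h(x-y)^\alpha G_s(y)\,dy\le\left(\int\Big(\frac{|y|}{2}\Big)^{\frac1{1-\alpha}}G_1(y)\,dy\right)^{1-\alpha}H_s(x)^\alpha.
\]
This proves \eqref{eq:pointwise}.

Write $F=P_sg$, $H=H_s$ and $\beta=\theta-2\alpha$, so that $|\beta|\le\theta$. Both $F$ and $H$ solve the heat equation. By the chain rule,
\begin{align*}
(\Delta-\partial_s)H^\theta&=\theta(\theta-1)H^{\theta-2}|\nabla H|^2,\\
(\Delta-\partial_s)(H^\beta F^2)&=2H^\beta|\nabla F|^2+4\beta H^{\beta-1}F\,\nabla H\cdot\nabla F+\beta(\beta-1)H^{\beta-2}F^2|\nabla H|^2\\
&\ge H^\beta|\nabla F|^2-(3\beta^2+\beta)H^{\beta-2}F^2|\nabla H|^2\\
&\ge H^\beta|\nabla F|^2-4\theta^2H^{\theta-2}|\nabla H|^2.
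\end{align*}
Here we completed the square and then used $F^2\le H^{2\alpha}$. Hence $B=H^\beta F^2+\frac{4\theta}{\theta-1}H^\theta$ satisfies
\[
(\Delta-\partial_s)B\ge H^\beta|\nabla F|^2=\frac{H_s^\theta X_s^2}{s},\qquad 0\le B\le\frac{5\theta}{\theta-1}H^\theta.
\]
Multiply the differential inequality by a smooth cutoff $\chi(x/N)$, with $0\le\chi\le1$ and $\chi(0)=1$, and integrate over $\R^d\times[s_1,s_2]$. Since $\int H_s^\theta\le\int h^\theta$, the term containing $\Delta B$ is $O(N^{-2})$ after two integrations by parts, and the term containing $-\partial_sB$ is at most $\frac{5\theta}{\theta-1}\int h^\theta$. Let $N\to\infty$, and then $s_1\to0$ and $s_2\to\infty$, to obtain \eqref{eq:square}.
\end{proof}

We now apply this to the commutator \eqref{eq:R}.

\begin{lemma}[Commutator estimate]\label{lem:commutator}
Assume \eqref{eq:exponents}. Let $u$ be a smooth divergence-free field on $\R^d$, and let $\rho$ be a smooth function. Suppose that $\nabla u\in L^p$ and $\rho\in L^q$, and that $\nabla u$, $\rho$ and each of their derivatives are bounded. Then for all $\phi\in C_c^\infty(\R^d)$,
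\begin{equation}\label{eq:commutator}
\int_0^\infty\left|\int\phi\,R_s(u,\rho)\,dx\right|\frac{ds}{s}\le C(d,p,q)\,\|\nabla u\|_{L^p}\|\rho\|_{L^q}\|\phi\|_{L^{r'}}.
\end{equation}
\end{lemma}

\begin{proof}
The constants hidden in $\lesssim$ depend only on $d,p,q$. If one of the three norms vanishes, then so does the left side. By homogeneity we may therefore assume that all three equal $1$.

\medskip\noindent\textit{A formula for the commutator.}
Put $\tau_s(g)=P_s(ug)-(P_su)(P_sg)$. Integration by parts and the symmetry of $P_s$ give
\[
\int\phi\,R_s(u,\rho)\,dx=\int\Big(P_s(u\rho)\cdot\nabla P_s\phi+P_s(u\phi)\cdot\nabla P_s\rho\Big)\,dx.
\]
Subtracting $\int P_su\cdot\nabla(P_s\rho\,P_s\phi)\,dx$, which is zero because $\nabla\cdot u=0$, we find
\begin{equation}\label{eq:split}
\int\phi\,R_s(u,\rho)\,dx=\int\tau_s(\rho)\cdot\nabla P_s\phi\,dx+\int\tau_s(\phi)\cdot\nabla P_s\rho\,dx.
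\end{equation}
These manipulations are justified since $\phi$ and $P_s\phi$ are Schwartz functions and $u$ grows at most linearly. Next, differentiating $P_{s-\sigma}(P_\sigma u\,P_\sigma g)$ in $\sigma$ gives, for $g=\rho$ or $g=\phi$,
\begin{equation}\label{eq:duhamel}
\tau_s(g)=2\int_0^sP_{s-\sigma}\Big(\sum_{j=1}^d\partial_jP_\sigma u\;\partial_jP_\sigma g\Big)\,d\sigma.
\end{equation}
We estimate the first integral on the right of \eqref{eq:split}, which we call $I_s$. The second is treated in the same way, with $(\rho,q)$ and $(\phi,r')$ exchanged. By \eqref{eq:duhamel},
\begin{equation}\label{eq:I}
|I_s|\le2\int_0^s\!\iint G_{s-\sigma}(x-y)\,|\nabla P_\sigma u(y)|\,|\nabla P_\sigma\rho(y)|\,|\nabla P_s\phi(x)|\,dy\,dx\,d\sigma.
\end{equation}

\medskip\noindent\textit{The common majorant.}
The exponents $p,q,r'$ all exceed $1$, and their reciprocals sum to $1$. Fix $1<\theta<\min(p,q,r')$ and let
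\[
h=\big(|\nabla u|^p+|\rho|^q+|\phi|^{r'}\big)^{1/\theta},
\]
omitting any term whose exponent is infinite. In all cases,
\[
|\nabla u|\le h^{\theta/p},\qquad|\rho|\le h^{\theta/q},\qquad|\phi|\le h^{\theta/r'},\qquad0<\int h^\theta\,dx\le3.
\]
Thus Lemma \ref{lem:convexity} applies to each of $|\nabla u|$, $\rho$ and $\phi$. Let $X_s$ and $Y_s$ be the normalised gradients that it assigns to $\rho$ and $\phi$, and write
\[
a=H_\sigma(y),\qquad b=H_s(x),\qquad X=X_\sigma(y),\qquad Y=Y_s(x).
\]
Since $|\nabla P_\sigma u|\le P_\sigma|\nabla u|\le H_\sigma^{\theta/p}$, the product of the three gradients in \eqref{eq:I} is at most
\[
a^{\theta/p}\,a^{\theta/q}\,b^{\theta/r'}\,\frac{XY}{\sqrt{\sigma s}}\le\max(a,b)^\theta\,\frac{XY}{\sqrt{\sigma s}}.
\]

\medskip\noindent\textit{Separating the two scales.}
Let
\begin{equation}\label{eq:D}
D(a,b)=a^\theta-b^\theta-\theta b^{\theta-1}(a-b).
\end{equation}
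By strict convexity, $D(a,b)>0$ unless $a=b$. So the function $\min(a,b)^\theta+D(a,b)$ is continuous on $[0,\infty)^2$, homogeneous of degree $\theta$, and positive away from the origin. It is therefore $\gtrsim\max(a,b)^\theta$. As $X,Y\lesssim1$ by \eqref{eq:pointwise}, it follows that
\begin{equation}\label{eq:key}
\max(a,b)^\theta XY\lesssim a^\theta X^2+b^\theta Y^2+D(a,b).
\end{equation}
We integrate this against $G_{s-\sigma}(x-y)\,dy\,dx$. The term $\theta b^{\theta-1}(a-b)$ in $D$ integrates to zero, because $P_{s-\sigma}H_\sigma=H_s$. With
\[
E(s)=\int H_s^\theta\,dx,\qquad Q(s)=\int H_s^\theta\,(X_s^2+Y_s^2)\,dx,
\]
the integral of $D$ is thus exactly $E(\sigma)-E(s)$, which is in particular nonnegative. The other two terms contribute at most $Q(\sigma)+Q(s)$. Substituting $\sigma=\lambda s$ in \eqref{eq:I} gives
\[
|I_s|\lesssim\int_0^1\Big(Q(\lambda s)+Q(s)+E(\lambda s)-E(s)\Big)\frac{d\lambda}{\sqrt\lambda}.
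\]

\medskip\noindent\textit{Summing over scales.}
By \eqref{eq:square}, $\int_0^\infty Q(\lambda s)\frac{ds}s=\int_0^\infty Q(s)\frac{ds}s\lesssim1$. Since $0\le E\le3$, for any $0<s_1<s_2$ we have
\[
\int_{s_1}^{s_2}\big(E(\lambda s)-E(s)\big)\frac{ds}{s}=\int_{\lambda s_1}^{s_1}E(s)\frac{ds}s-\int_{\lambda s_2}^{s_2}E(s)\frac{ds}s\le3\log\frac1\lambda.
\]
Therefore
\[
\int_0^\infty|I_s|\,\frac{ds}{s}\lesssim\int_0^1\Big(1+\log\frac1\lambda\Big)\frac{d\lambda}{\sqrt\lambda}=6.\qedhere
\]
\end{proof}

\begin{remark}
The strict inequalities $p,q,r'>1$ were used only to choose $\theta$. We have not reproved the commutator bound of \cite{HS} for general Calder\'on--Zygmund kernels, which the main theorem does not require.
\end{remark}

\section{Quantitative stability estimates}\label{section3}

We use the convention $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$, so that $\hat G_s(\xi)=e^{-s|\xi|^2}$.

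\begin{definition}[Frequency cutoff]
A real Schwartz function $\varphi$ is a frequency cutoff if $\hat\varphi(\xi)=1$ for $|\xi|\le1$ and $\hat\varphi(\xi)=0$ for $|\xi|\ge2$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exponents}, and let $\varphi$ be a frequency cutoff. There are constants $A=A(d,\varphi)$ and $C=C(d,p,q,\varphi)$ such that the following holds.

Let $\rho\in L^\infty_tL^q_x$ be a weak solution of \eqref{eq:TE}, where $\rho_0\in L^q_x$, the field $u$ is divergence-free with $\nabla u\in L^1_tL^p_x$, and $f$ is a tempered distribution supported in $\R^d\times[0,T]$. Write $M=\|\rho\|_{L^\infty_tL^q_x}\|\nabla u\|_{L^1_tL^p_x}$. Then for $0<2\delta_0\le\delta$,
\begin{equation}\label{eq:main}
\|\rho*\varphi_\delta\|_{L^\infty_tL^r_x}\le\frac{CM}{\log(\delta/\delta_0)}+A\|\rho_0*\varphi_{\delta_0}\|_{L^r_x}+A\|f*\varphi_{\delta_0}\|_{L^1_tL^r_x}.
\end{equation}
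In particular, if $\kappa>0$ and $\delta_0\le\frac14\delta\exp(-CM/\kappa)$, the first term on the right may be replaced by $\kappa$.
\end{theorem}

\begin{proof}
The constants hidden in $\lesssim$ now depend on $d,p,q,\varphi$. The last assertion is immediate from \eqref{eq:main}, whose right side we may assume to be finite.

\medskip\noindent\textit{Mollifying at scale $\delta_0$.}
Let a bar denote convolution with $\varphi_{\delta_0}$. By Poincar\'e's inequality, $\|u(\cdot,t)\|_{L^p(B_1(x))}\le m(t)(1+|x|)$ for some $m\in L^1(0,T)$. We may therefore convolve $u$, $u\rho$ and the equation with Schwartz functions. This gives
\begin{equation}\label{eq:mollified}
\partial_t\bar\rho+\nabla\cdot(\bar u\bar\rho)=\bar f+\nabla\cdot w,\qquad w=\bar u\bar\rho-\overline{u\rho}.
\end{equation}
Since $\int\varphi=1$, at almost every time we have
\[
w(x)=\iint\varphi_{\delta_0}(y)\varphi_{\delta_0}(z)\big(u(x-z)-u(x-y)\big)\rho(x-y)\,dy\,dz.
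\]
H\"older's inequality and the bound $\|u(\cdot-z)-u(\cdot-y)\|_{L^p}\le|y-z|\,\|\nabla u\|_{L^p}$ then show that
\begin{equation}\label{eq:w}
\|w\|_{L^1_tL^r_x}\lesssim\delta_0M.
\end{equation}
The field $\bar u$ is divergence-free, with $\bar u(0,\cdot)\in L^1_t$ and $\nabla^k\bar u\in L^1_tL^\infty_x$ for all $k\ge1$. It therefore has a classical flow, which preserves Lebesgue measure. Also, $\bar\rho$ and each of its spatial derivatives are bounded. Hence Lemma \ref{lem:commutator} applies to $(\bar u,\bar\rho)$ at almost every time, and by duality
\begin{equation}\label{eq:sum}
\left\|\int_{\delta_0^2}^{\delta^2}R_s(\bar u,\bar\rho)\,\frac{ds}{s}\right\|_{L^1_tL^r_x}\lesssim\|\nabla\bar u\|_{L^1_tL^p_x}\|\bar\rho\|_{L^\infty_tL^q_x}\lesssim M.
\end{equation}

\medskip\noindent\textit{Averaging over scales.}
Let
\[
K=\frac1L\int_{\delta_0^2}^{\delta^2}G_{2s}\,\frac{ds}{s},\qquad L=2\log\frac{\delta}{\delta_0}.
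\]
Then $\|K\|_{L^1}=1$, and $\|\nabla K\|_{L^1}\lesssim(L\delta_0)^{-1}$ because $\|\nabla G_{2s}\|_{L^1}\lesssim s^{-1/2}$. Convolving \eqref{eq:mollified} with $K$ gives
\[
(\partial_t+\bar u\cdot\nabla)(K*\bar\rho)=K*\bar f+\sum_{j=1}^d\partial_jK*w_j+\frac1L\int_{\delta_0^2}^{\delta^2}R_s(\bar u,\bar\rho)\,\frac{ds}{s}.
\]
By \eqref{eq:w} and \eqref{eq:sum}, the last two terms have $L^1_tL^r_x$ norm $\lesssim M/L$. The function $K*\bar\rho$ has bounded spatial derivatives, and its time derivative is in $L^1_tL^\infty_{x,\mathrm{loc}}$. We may thus integrate the equation along the flow of $\bar u$. As the flow preserves measure, we obtain
\begin{equation}\label{eq:averaged}
\|K*\bar\rho\|_{L^\infty_tL^r_x}\le\|\bar\rho_0\|_{L^r_x}+\|\bar f\|_{L^1_tL^r_x}+\frac{C'M}{L},\qquad C'=C'(d,p,q,\varphi).
\end{equation}

\medskip\noindent\textit{Recovering the cutoff at scale $\delta$.}
Define $\eta$ by $\hat\eta(\xi)=\hat\varphi(\xi)/\hat K(\xi/\delta)$. The denominator is an average of the functions $e^{-2\lambda|\xi|^2}$ with $0<\lambda\le1$. On $\{|\xi|\le2\}$ it is at least $e^{-8}$, and each of its derivatives is bounded independently of $\delta$ and $\delta_0$. So $\hat\eta$ is supported in this ball and has uniformly bounded derivatives of each order, whence $\|\eta\|_{L^1}\le A(d,\varphi)$.

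Put $\eta_\delta(x)=\delta^{-d}\eta(x/\delta)$, so that $\varphi_\delta=\eta_\delta*K$. Since $2\delta_0\le\delta$, we also have $\varphi_\delta=\varphi_\delta*\varphi_{\delta_0}$. Therefore
\[
\rho*\varphi_\delta=\eta_\delta*(K*\bar\rho),
\]
and \eqref{eq:main} follows from \eqref{eq:averaged} by Young's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio and G. Crippa, \emph{Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191--1244.

\bibitem{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014), 1179--1234.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, \emph{Hardy--Stein identities and square functions for semigroups}, J. London Math. Soc. 94 (2016), 462--478.

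\bibitem{BC} A. Bou-Rabee and W. Cooperman, \emph{Superexponential mixing with shears and rotations}, arXiv:2612.03858.

\bibitem{BCDJ} E. Bru\'e, M. Colombo, G. De Philippis and C. J. P. Johansson, \emph{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{HS} L. Huysmans and A. R. Said, \emph{A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields}, arXiv:2402.11642.

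\bibitem{Johnson} P. L. Johnson, \emph{Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions}, Phys. Rev. Lett. 124 (2020), 104501.

\bibitem{KS} V. Kova\v{c} and K. A. \v{S}kreb, \emph{Bellman functions and $L^p$ estimates for paraproducts}, arXiv:1609.02895.

\bibitem{Leger} F. L\'eger, \emph{A new approach to bounds on mixing}, Math. Models Methods Appl. Sci. 28 (2018), 829--849.

\bibitem{MS} D. Meyer and C. Seis, \emph{Propagation of regularity for transport equations. A Littlewood--Paley approach}, arXiv:2203.10860.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz 8 (1996), 32--162.

\bibitem{SSS} A. Seeger, C. K. Smart and B. Street, \emph{Multilinear singular integral forms of Christ--Journ\'e type}, Mem. Amer. Math. Soc. 257 (2019), no. 1231.

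\bibitem{Seis} C. Seis, \emph{A quantitative theory for the continuity equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 34 (2017), 1837--1850.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
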